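\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\caM}{\mathcal M}
\newcommand{\Aloc}{\mathcal A_{\rm loc}}
\newcommand{\Um}{U^{\rm m}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ran}{\operatorname{Ran}}

\title{Instability of unique gapped ground states in the bulk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a translation invariant quantum spin system on $\bbZ^2$ whose infinite volume ground state is unique and gapped, but whose gap is destroyed by an arbitrarily weak uniform on-site field. The interaction has finite range, apart from a classical repulsion which decays exponentially at an arbitrarily large rate. Hence, in every dimension $\nu\ge2$, having a unique gapped ground state is not an open property of translation invariant, exponentially decaying interactions. The same system is gapless with periodic boundary conditions.
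\end{abstract}

\section{Introduction}

The classification of gapped ground state phases rests on the adiabatic method of Hastings and Wen \cite{HW}, which turns a path of gapped Hamiltonians into a path of quasi-local automorphisms \cite{BMNS}. Moon and Ogata \cite{MO} showed that the method can be run directly in infinite volume, and Becker, Teufel and Wesle \cite{BTW} extended their theorem to rapidly decaying interactions. Interactions with a unique gapped ground state in the bulk have thus become basic objects of the classification; see \cite{Oga}. These theorems take a gapped path as given. They do not say whether a system keeps its unique gapped ground state under a small perturbation, although the word ``phase'' suggests that it does.

Stability has been proved in the presence of additional structure. It holds for weak perturbations of classical models \cite{Yar}, for frustration-free models with local topological order and suitable local gaps \cite{BHM,MZ,NSY}, and for free fermions \cite{DS}. Some hypothesis is needed, as the Ising ferromagnet shows. However, the unstable translation invariant models known to us, including those in \cite{MZ,FN}, have several ground states in infinite volume, and the perturbation selects among them. This leaves a basic question. Is a translation invariant system stable if it has exactly one infinite volume ground state and this state is gapped?

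In this paper we show that the answer is no, for exponentially decaying interactions in two or more dimensions. In our example the ground state is a product state and the perturbation is an on-site field. The system sits at a continuous phase transition, and yet its ground state is unique and gapped. A general stability theorem therefore needs a hypothesis beyond uniqueness, the bulk gap and translation invariance.

The ground state of the example is the empty lattice, and its excitations are directed strings. The increments of a string form XX spin chains, and a chemical potential is tuned so that the string has zero tension. A finite string pays for its two ends, which produces the gap. An arbitrarily small negative tension makes long strings condense. The description of lattice strings by spin chains, and the continuous transition at which strings enter a system, are familiar in physics \cite{PT,Esk,Zaa,JE}, and we take the mechanism from there.

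The difficulty is to prove uniqueness at the transition point. We must show that no boundary condition can hold a string in the bulk. A single string is delocalized by its zero-point motion, in line with Coleman's theorem \cite{Col} and the uniqueness theorem of Araki and Matsui \cite{AM} for the XX chain. But infinitely many strings could hold each other in place, and they cannot simply be removed, because cutting a string costs a fixed energy. We show that a string can be translated at an arbitrarily small cost. We then cut a few distant strings and use the room so gained to pull many others apart. This shows that a ground state contains at most one string.

We now state the result precisely, in the standard framework of quantum spin systems \cite{BR}. Let $\mathcal A$ be the quasi-local algebra over $\bbZ^\nu$ with on-site algebra $\mathrm M_d$, and let $\Aloc$ be the algebra of local observables. All interactions $\Phi$ in this paper are translation invariant, and $|X|$ is bounded on the sets with $\Phi(X)\ne0$. We say that $\Phi$ \emph{decays exponentially at rate} $a>0$ if
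\[
\sum_{X\ni0}e^{a\operatorname{diam}X}\|\Phi(X)\|<\infty .
\]
We identify $\Phi$ with the formal sum $H=\sum_X\Phi(X)$. The derivation $i[H,\cdot\,]$ generates a dynamics, and $\Aloc$ is a core for it \cite[Theorem 6.2.4]{BR}.

\begin{defn}\label{gs}
A state $\omega$ is a \emph{ground state} of $H$ if $\omega(A^*[H,A])\ge0$ for all $A\in\Aloc$. It \emph{has gap} $\gamma>0$ if
\begin{equation}\label{gap}
\omega(A^*[H,A])\ge\gamma\left(\omega(A^*A)-|\omega(A)|^2\right),\qquad A\in\Aloc .
\end{equation}
It is \emph{gapped} if it has gap $\gamma$ for some $\gamma>0$.
\end{defn}

Ground states are stationary, that is, $\omega([H,A])=0$. If the ground state is unique, then (\ref{gap}) says that the bulk Hamiltonian has no spectrum in $(0,\gamma)$. So a unique gapped ground state is what is required in Assumption 1.2 (v), (vi) of \cite{MO}.

We define the model, with $\nu=2$ and $d=5$. Label a basis of $\mathbb C^5$ by $\emptyset$ and by the four pairs $(s,t)\in\{0,1\}^2$. A \emph{configuration} assigns a label to each site. We draw the label $(s,t)$ at the site $p$ as a \emph{link} from $p$ to $p+(1,s-t)$, carrying the \emph{bits} $s$ and $t$. The endpoints of links are called \emph{vertices}. Let $n_p$ be the on-site projection onto the event that a link starts at $p$, and let $v_p$ be the local projection onto the event that $p$ is a vertex. \emph{Column} $x$ is the set $\{x\}\times\bbZ$.

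A vertex is \emph{crowded} if another vertex of its column lies within distance $2$. It is \emph{movable} if it is not crowded and has at most one incoming link. It is \emph{regular} if it is movable and has both an incoming and an outgoing link. A \emph{move} at a movable vertex exchanges two unequal bits, as follows.
\begin{itemize}
\item At a regular vertex, it exchanges the bits $s$ of the two links, or their bits $t$.
\item At a vertex with only one link, it exchanges the bits $s$ and $t$ of this link.
\end{itemize}
The other endpoints of the links stay fixed. Thus the vertex is displaced vertically, by $\pm1$ in the first case and by $\pm2$ in the second. The move is \emph{allowed} if the displaced vertex is not crowded. The reverse of an allowed move is allowed. Hence the sum $\caM$ of all allowed moves, each with matrix element $1$, is a finite range interaction.

Let $N=\sum_pn_p$ be the number of links and $N_{\rm cr}$ the number of crowded vertices. Let $N_{\rm end}$ be the sum of the degrees of the vertices which are not regular. For $0<\lambda\le1$ and $\kappa\ge1$, set
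\[
U=\lambda\sum_{x}\sum_{y<y'}e^{-\kappa(y'-y)}\,v_{(x,y)}v_{(x,y')} .
\]
With $\mu=2/\pi$ and a constant $E_{\rm cr}>0$, our Hamiltonian and its perturbation are
\begin{equation}\label{model}
H=-\caM+2\mu N+2N_{\rm end}+E_{\rm cr}N_{\rm cr}+U,\qquad H_\ep=H-\ep N .
\end{equation}
Every term except $U$ has finite range, and $U$ decays exponentially at every rate $a<\kappa$. Let $\varphi_0$ be the product state of the empty configuration. The main theorem is the following.

\begin{thm}\label{main}
There is a constant $E_{\rm cr}$ such that the following holds for all $0<\lambda\le1$ and $\kappa\ge1$.
\begin{description}
\item[(i)] The state $\varphi_0$ is the only ground state of $H$, and it has gap $2$.
\item[(ii)] For $0<\ep\le1$, no translation invariant ground state of $H_\ep$ is gapped. In particular, $H_\ep$ does not have a unique gapped ground state.
\item[(iii)] For every $\gamma>0$ and all sufficiently small $\ep>0$, no ground state of $H_\ep$, translation invariant or not, has gap $\gamma$.
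\item[(iv)] The transition is continuous: $\omega(n_p)\to0$ as $\ep\to0$, uniformly over the sites $p$ and the ground states $\omega$ of $H_\ep$.
\end{description}
\end{thm}

By stacking, the instability occurs in all higher dimensions and in every phase that has a translation invariant representative with a unique gapped ground state.

\begin{thm}\label{stack}
Let $\nu\ge2$ and $a>0$. Let $\Psi$ be an interaction on $\bbZ^\nu$ which decays exponentially at rate $a$ and has a unique gapped ground state $\varphi$. After adding a finite-dimensional spin to each site, there are an interaction $\Psi'$ which decays exponentially at rate $a$ and an on-site interaction $V$ with the following properties. The interaction $\Psi'$ has a unique gapped ground state, which is the tensor product of $\varphi$ with a product state. For no $s$ with $0<|s|\le1$ does $\Psi'+sV$ have a unique gapped ground state.
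\end{thm}

The motivation of \cite{MO} was to separate the gap in the bulk from the gap in finite volume. Our model separates the two even in the absence of edges.

\begin{thm}\label{torus}
Define $H$ on the torus $(\bbZ/L\bbZ)^2$, using the torus distance in $U$. For large even $L$, its two lowest eigenvalues, counted with multiplicity, differ by $O(1/L)$.
\end{thm}

\begin{rem}
The tail of $U$ may be arbitrarily weak and of arbitrarily short decay length, but our proof of uniqueness needs $\lambda>0$. We use it to bound the probability that two strings come within any given distance by a multiple of their expected repulsion. Whether there is an example of strictly finite range remains open. We make no claim about $\nu=1$.
\end{rem}

\begin{rem}
The mechanism is a quantum one. Suppose that a diagonal interaction has the empty configuration as its only ground state. Then every configuration which is nonempty at the origin can be improved by a finite change. By compactness, one can always gain a fixed $\delta>0$ by a change in a fixed box $B$. Improving a finite configuration repeatedly gives the Peierls bound $H\ge\delta|B|^{-1}N$. In our model an arbitrarily long string can have bounded energy, so this bound fails in spite of uniqueness.
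\end{rem}

Section \ref{secmain} reduces the theorems to the uniqueness statement. Section \ref{secuniq} derives uniqueness from four variational statements, which are proved in Section \ref{sectech}. The facts about the XX chain that we need are proved in Appendix \ref{appxx}.

\section{Proof of Theorem \ref{main}}\label{secmain}

The letter $c$ denotes absolute constants, which may change from line to line. Constants with subscripts may also depend on these subscripts and on $\lambda,\kappa$. Every state determines a probability distribution of the configuration.

We use two elementary facts throughout. First, let $A_r$ be finitely many local observables such that $\sum_rA_r^*A_r$ is a projection of $\omega$-expectation $1$. We call $\omega\mapsto\omega'=\sum_r\omega(A_r^*\cdot A_r)$ a \emph{local operation}. If $\omega$ is a ground state, the \emph{cost} of the operation is nonnegative:
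\begin{equation}\label{cost}
\omega'(H)-\omega(H)=\sum_r\omega(A_r^*[H,A_r])\ge0 .
\end{equation}
Here and below, differences of energies are summed term by term. Second, let $\caM'$ be the sum of a family of moves which is closed under reversal. By the Cauchy--Schwarz inequality, in any state $\omega$,
\begin{equation}\label{count}
|\omega(\caM')|\le\text{the expected number of available moves of the family}.
\end{equation}
Measuring a function of the configuration only removes the contribution of the moves which change this function. So (\ref{count}) bounds the cost of such a measurement.

\begin{lem}\label{pre}
There is a choice of $E_{\rm cr}$, which we fix from now on, such that the following holds.
\begin{enumerate}
\item On the span of the finite nonempty configurations, $H\ge2$.
\item For $0\le\ep\le1$, in every ground state of $H_\ep$ there is almost surely no crowded vertex.
\item For $\ep>0$, the state $\varphi_0$ is not a ground state of $H_\ep$.
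\end{enumerate}
\end{lem}

\begin{proof}
1. Cut the graph of links at the vertices which are not regular. A finite nonempty configuration falls into $k\ge1$ paths, and $N_{\rm end}=2k$. A move changes one path and preserves the number and the lengths of the paths. We attach labels to the paths, which does not decrease the norm of $\caM$. The graph of allowed moves is then a subgraph of the product of the graphs in which each path performs all its moves regardless of the others. For a path with $n$ links, the adjacency operator of the latter graph is, up to sign, the sum of two open XX Hamiltonians and two end moves. The former have norm at most $\mu n$ by (\ref{xx}), and the latter have norm $1$. Hence $\caM\le2\mu N+2k$ on this sector, and $H\ge2k$.

2. Let $Q$ be the projection onto the event that $p$ is a crowded vertex. It commutes with every term of $H_\ep$, because a vertex that moves is at distance at least $3$ from the rest of its column both before and after the move. Consider the local operation which measures $Q$ and, if $Q=1$, measures and removes the links incident to $p$. In the latter case $N_{\rm cr}$ decreases by at least $1$. The other terms of $H_\ep$ which meet the support of the operation have total norm at most an absolute constant $c_0$. The cost is therefore at most $(2c_0-E_{\rm cr})\omega(Q)$. With $E_{\rm cr}=2c_0+1$, (\ref{cost}) gives $\omega(Q)=0$.

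3. Take one path of $n$ links starting at the origin, with its bits $s$ and its bits $t$ each in the restriction of the XX ground state. The moves at the regular vertices contribute $-2\mu(n-1)$ to the energy, and the two ends contribute at most $6$. The expectation of $H_\ep$ is at most $2\mu+6-\ep n$, which is negative for large $n$.
\end{proof}

The following proposition is proved in Section \ref{secuniq}.

\begin{prop}\label{uniq}
Every ground state of $H$ is equal to $\varphi_0$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
(i) The GNS space of $\varphi_0$ has the finite configurations as an orthonormal basis, and each term of $H$ annihilates the empty one. So {\it 1.} of Lemma \ref{pre} gives (\ref{gap}) with $\gamma=2$. Uniqueness is Proposition \ref{uniq}.

(iv) Let $\ep_k\to0$, and let $\omega_k$ be ground states of $H_{\ep_k}$. Every weak$*$ limit point of translates of the $\omega_k$ is a ground state of $H$, and hence equals $\varphi_0$. This proves (iv).

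(ii) We apply the twist argument of \cite{LSM,AL,OYA}, in the form given in \cite{Tas}, to a single column. Let $\omega$ be a translation invariant ground state of $H_\ep$ with gap $\gamma$, and set
\[
W=\exp\Big(\frac{2\pi i}{\ell}\sum_{y=1}^{\ell}y\,n_{(0,y)}\Big).
\]
A move displaces the starting point of a link by at most $2$, within its column. Conjugation by $W$ therefore multiplies $O(\ell)$ terms of $\caM$ by phases $e^{iO(1/\ell)}$, and leaves all other terms unchanged. Hence
\begin{equation}\label{twist}
\|W^*[H_\ep,W]+W[H_\ep,W^*]\|\le c/\ell .
\end{equation}
By (\ref{gap}), $|\omega(W)|\to1$ as $\ell\to\infty$. The translate $W'$ of $W$ by $(0,1)$ has the same expectation, so $\omega(W'^*W)\to1$. Now $W'^*W=e^{2\pi i\bar n}$, where $\bar n=\ell^{-1}\sum_{y=1}^\ell n_{(0,y)}$. By {\it 2.} of Lemma \ref{pre}, $0\le\bar n\le1/3+1/\ell$ almost surely. It follows that $\omega(n_p)=\omega(\bar n)\to0$. Thus $\omega=\varphi_0$, which contradicts {\it 3.} of Lemma \ref{pre}.

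(iii) Let $\omega$ be a ground state of $H_\ep$ with gap $\gamma$. For an integer $\ell\ge2$ and a site $p$, set
\[
F_p=\sum_{|y|\le2\ell}\Big(1-\frac{|y|}{2\ell}\Big)n_{p+(0,y)},\qquad
m_p=\sum_{|y|\le\ell}\omega(n_{p+(0,y)}),\qquad m=\sup_pm_p .
\]
A move changes $F_p$ by at most $1/\ell$. By stationarity and (\ref{count}),
\[
\omega(F_p[H_\ep,F_p])=\tfrac12\,\omega([F_p,[H_\ep,F_p]])\le cm/\ell^2 .
\]
Fix $\ell$ with $c/\ell^2<\gamma/8$. By (iv), if $\ep$ is small enough, then $F_p\neq0$ has probability at most $1/2$ for every $p$. The Cauchy--Schwarz inequality then gives
\[
\omega(F_p^2)-\omega(F_p)^2\ge\tfrac12\,\omega(F_p^2)\ge m_p/8 .
\]
Taking the supremum over $p$ in (\ref{gap}), we get $\gamma m/8\le cm/\ell^2$. Hence $m=0$ and $\omega=\varphi_0$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stack}]
Take $\kappa>\max\{a,1\}$. Add to $\Psi$ two decoupled copies of $H$ in each plane $\bbZ^2\times\{z\}$, $z\in\bbZ^{\nu-2}$. Let $V$ be the number of links of the first copies minus that of the second copies. The restriction of a ground state to a decoupled subsystem is a ground state, and the same holds for (\ref{gap}). A state whose restrictions to all tensor factors are pure is their product. So $\Psi'$ has a unique ground state, and it is gapped because the bulk Hamiltonians of the factors add. A unique gapped ground state of $\Psi'+sV$ would be translation invariant. It would restrict to a translation invariant gapped ground state of $H_{|s|}$, contrary to Theorem \ref{main} (ii).
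\end{proof}

\begin{proof}[Proof of Theorem \ref{torus}]
Consider a single closed path around the torus, with $L/2$ of its bits $s$ and $L/2$ of its bits $t$ equal to $1$, in the uniform superposition of its vertical translates. On such vectors, $-\caM$ acts as two periodic XX Hamiltonians. Each has lowest eigenvalue $-2/\sin(\pi/L)<-\mu L$ \cite{LSM}. So the lowest eigenvalue of $H$ is negative.

Choose a corresponding eigenvector $\psi$ which is also an eigenvector of the vertical translation and of the conserved numbers $k_x=\sum_yn_{(x,y)}$. It is orthogonal to the empty configuration, and the proof of {\it 2.} of Lemma \ref{pre} applies to it. Hence $1\le k_x\le L/3$ for some $x$. Let $W$ be the twist in column $x$ with $\ell=L$. It multiplies the eigenvalue of the translation by $e^{\pm2\pi ik_x/L}\neq1$. Thus $W\psi$ and $W^*\psi$ are orthogonal to $\psi$, and (\ref{twist}) completes the proof.
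\end{proof}

\section{Proof of Proposition \ref{uniq}}\label{secuniq}

In this section and the next, $\omega$ is a ground state of $H$. We write $\bbP$ for the distribution of the configuration $\sigma$ in $\omega$, and $\bbE$ for the expectation. Translates of $\omega$ are also ground states, so what we prove for column $0$ holds for every column.

By Lemma \ref{pre}, almost surely no vertex is crowded. Then no vertex has two incoming links, and $\sigma$ is a union of disjoint paths, finite or infinite. We call them \emph{strings}. The height of a string changes by at most $1$ from one column to the next, and two strings are at distance at least $3$ in every column that both meet. So strings have a well-defined vertical order. Moves change neither this order nor the \emph{extent} of a string, by which we mean the set of columns that it meets.

A \emph{marking} selects finitely many strings in the following way. Fix $Y\in\bbZ$, $Y_+\in\bbZ\cup\{\infty\}$ and a finite set $I\subset\mathbb N$. Consider the strings which meet column $0$ at a height in $[Y,Y_+]$. We take either all of them, or only those with a left end in column $0$, or only those with a given extent $[0,n]$. We number them upward as $S_1,S_2,\dots$, and mark those $S_j$ with $j\in I$ that exist. Unless stated otherwise, we take all strings and $Y_+=\infty$.

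Let $\Um$ be the sum of the terms of $U$ which involve a marked string, and let $\Um_L$ be its part in the columns $|x|<L$. Set
\[
\rho(Y)=\bbP\big(\text{there is a vertex in }\{0\}\times[Y-2,Y+1]\big),\qquad\rho(\infty)=0 .
\]
We write $y_j(x)$ for the height of $S_j$ in column $x$. For $j<j'$, the difference $y_{j'}(x)-y_j(x)$ is understood to be $+\infty$ if $S_{j'}$ does not exist.

The next lemma contains all that we need from quantum mechanics.

\begin{lem}\label{tools}
\begin{enumerate}
\item For any marking and any $L\ge1$, let $k_{\rm in}$ be the number of marked strings whose extent lies in $[-L,L]$, and let $k_{\rm out}$ be the number of the other marked strings. Then
\begin{equation}\label{erase}
\bbE\,\Um_L+2\,\bbE\,k_{\rm in}\le c\,\bbE\,k_{\rm out}+c\rho(Y)+c\rho(Y_++1).
\end{equation}
In particular, $\bbE\,\Um\le c|I|+c$.

\item Suppose that almost surely no string is finite. For a marking of strings with a left end in column $0$, we have $\bbE\,\Um\le c\rho(Y)$.

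\item Suppose that almost surely all strings are bi-infinite. Fix positive integers $j<j'$ and $b$, and let
\[
G=\{y_{j'}(x)-y_j(x)>b\ \text{ for all }x\}.
\]
Define $\sigma'$ from $\sigma$ by two fixed rules. On $G$, remove some of $S_1,\dots,S_{j'}$ and raise each of the others by a given integer $u_i\ge0$. On $G^c$, only remove some of them. Assume that the first rule leaves the strings at mutual distance at least $3$ in every column $x$ with $y_{j'}(x)-y_j(x)>b$. If $D$ is the number of removed strings, then
\begin{equation}\label{shift}
\bbE\big[U(\sigma)-U(\sigma')\big]\le c\rho(Y)+c\,\bbE D+4\sum_x\bbP\big(y_{j'}(x)-y_j(x)\le b+1\big).
\end{equation}

\item Let $E$ be the event that column $0$ contains a left end. Suppose that almost surely on $E$, the corresponding string is infinite and is alone in every column that it meets. Then $\bbP(E)=0$. The same holds for the event that column $0$ contains a vertex, with ``infinite'' replaced by ``bi-infinite''.
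\end{enumerate}
\end{lem}

Lemma \ref{tools} is proved in Section \ref{sectech}. The proofs of {\it 2.} and {\it 3.} use the next lemma, which relies only on {\it 1}.

\begin{lem}\label{dilute}
We have $\liminf_{Y\to-\infty}\rho(Y)=0$.
\end{lem}

\begin{proof}
Mark all strings which meet column $0$ in a given interval of $L$ sites. Since $k_{\rm out}\le L$, (\ref{erase}) gives $\bbE\,\Um_L\le cL$. Fix $\eta>0$ and suppose that $k_{\rm out}\ge\eta L$. Then at least $\eta L/2$ marked strings run through all the columns $0\le x<L$, or through all the columns $-L<x\le0$. In each of these columns they lie in an interval of length $3L$. For large $L$, at least half of their consecutive distances are therefore at most $c/\eta$, and so $\Um_L\ge c_\eta L^2$ with $c_\eta>0$. Hence $\bbP(k_{\rm out}\ge\eta L)\le c/(c_\eta L)$, and $\bbE\,k_{\rm out}=o(L)$. By (\ref{erase}) again, $\bbE\,k_{\rm in}=o(L)$. Thus the expected number of vertices in the interval is $o(L)$, uniformly in its position.
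\end{proof}

\begin{lem}\label{noends}
Almost surely, all strings are bi-infinite.
\end{lem}

\begin{proof}
Mark the lowest string of extent $[0,n]$ which meets column $0$ at height at least $Y$. By (\ref{erase}) with $L>n$, it exists with probability at most $c\rho(Y)$. By Lemma \ref{dilute}, there is almost surely no string of extent $[0,n]$. So no string is finite.

Next we apply {\it 2.} of Lemma \ref{tools} with $I=\{1,\dots,k\}$. We let $k\to\infty$, and then $Y\to-\infty$ along a sequence with $\rho(Y)\to0$. We find that a string with a left end in column $0$ almost surely feels no repulsion. This means that it is alone in all its columns. By {\it 4.} of Lemma \ref{tools}, there is no such string. Right ends are excluded by the mirror image of this argument, since the description of the model in terms of strings is symmetric under $x\mapsto-x$, $s\leftrightarrow t$.
\end{proof}

It remains to exclude a stack of strings which press on each other. For fixed $Y$, set
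\[
U_j=\lambda\sum_xe^{-\kappa(y_{j+1}(x)-y_j(x))},\qquad g_j=\bbE\,U_j<\infty .
\]
If $S_j$ and $S_{j+1}$ are moved apart by one unit, $U_j$ decreases by at least $U_j/2$, since $\kappa\ge1$. We first show that the pressure cannot persist all the way up the stack.

\begin{lem}\label{far}
For every $Y$, we have $\liminf_{j\to\infty}g_j=0$.
\end{lem}

\begin{proof}
Fix integers $A\ge3$ and $r\ge1$. Put $m=Ar$ and $\Delta(x)=y_{m+r+1}(x)-y_m(x)$. By {\it 1.} of Lemma \ref{tools} with $I=\{m+1,\dots,m+r\}$, we have $\sum_{j=m}^{m+r}g_j\le cr$. Since $\Delta$ is a sum of $r+1$ consecutive distances, Jensen's inequality gives
\begin{equation}\label{jensen}
\lambda\sum_x\bbE\,e^{-\kappa\Delta(x)/(r+1)}\le c,
\qquad\text{and hence}\qquad
\sum_x\bbP(\Delta(x)\le4m)\le c_A .
\end{equation}
Let $G=\{\Delta(x)>2m\text{ for all }x\}$. The function $\Delta$ changes by at most $2$ per column. So on $G^c$ we have $\Delta\le4m$ in at least $m$ columns, and therefore $\bbP(G^c)\le c_A/m$.

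We apply {\it 3.} of Lemma \ref{tools} with $j=m$, $j'=m+r+1$ and $b=2m$. On $G$, we remove $S_{m+1},\dots,S_{m+r}$ and raise $S_i$ by $i$ for $1\le i\le m$. On $G^c$, we remove $S_1,\dots,S_m$. Then $\bbE D\le r+c_A$, and the last term of (\ref{shift}) is at most $4c_A$.

In both cases we gain at least $\frac12\sum_{i<m}U_i$. A distance can decrease only on $G$, and only between one of $S_1,\dots,S_m$ and a string above $S_{m+r}$. By summing two geometric series, the new repulsion of all such pairs in column $x$ is at most
\[
c\lambda e^{-\kappa(\Delta(x)-m)}\le c\lambda e^{-\kappa\Delta(x)/2}\le c\lambda e^{-\kappa\Delta(x)/(r+1)} .
\]
By (\ref{jensen}), its total expectation is at most $c$. Thus (\ref{shift}) yields
\[
\sum_{i<m}g_i\le cr+c\,c_A .
\]
We divide by $m=Ar$ and let $r\to\infty$, to obtain $\liminf_jg_j\le c/A$. Since $A$ is arbitrary, the lemma follows.
\end{proof}

We now push the strings into a place where the pressure is small.

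\begin{proof}[Proof of Proposition \ref{uniq}]
Fix $Y$ and $k\ge2$, and let $j\ge k$. We apply {\it 3.} of Lemma \ref{tools} with $j'=j+1$ and $b=k+2$. On $G$, we raise $S_i$ by $\min\{i,k\}$ for $1\le i\le j$. On $G^c$, we do nothing. We have
\[
\bbP(G^c)\le\sum_x\bbP\big(y_{j+1}(x)-y_j(x)\le k+3\big)\le c_kg_j .
\]
On $G$ we gain at least $\frac12\sum_{i<k}U_i$. The only distances that decrease are those from $S_1,\dots,S_j$ to the strings above $S_j$, and the new repulsion of these pairs is at most $ce^{\kappa k}U_j$. Hence
\[
\bbE\Big[1_G\sum_{i<k}U_i\Big]\le c\rho(Y)+c_k'g_j .
\]
By Lemma \ref{far}, we can let $j\to\infty$ along a sequence with $g_j\to0$. Dominated convergence gives $\sum_{i<k}g_i\le c\rho(Y)$, for every $k$.

In particular, the expected repulsion between consecutive vertices of column $0$ above height $Y$ is at most $c\rho(Y)$. By Lemma \ref{dilute}, column $0$ almost surely contains at most one vertex. By {\it 4.} of Lemma \ref{tools}, it contains none. Thus $\omega(n_p)=0$ for all $p$, and $\omega=\varphi_0$.
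\end{proof}

\section{Technical Lemmas}\label{sectech}

In this section we prove Lemma \ref{tools}. In each case we take the marked strings out of the system, operate on them as on independent XX chains, and put them back.

\subsection{Listed strings}

An \emph{extended configuration} consists of a configuration, called the \emph{background}, and a list of further strings. The listed strings may be placed anywhere. They may touch or cross the background and each other. A \emph{collision} is a vertex of a listed string within distance $2$ of a vertex of another string in the same column.

The extended Hamiltonian $\hat H$ is the sum of three parts. The first is $H$ for the background. The second is $H$ for each listed string, as if it were alone. The third is the repulsion $\lambda e^{-\kappa|y-y'|}$ for all remaining pairs of vertices in a common column. Thus the moves of a listed string are never blocked. On extended configurations without collisions, the diagonal part of $\hat H$ agrees with that of $H$ for the union. A move between two such extended configurations is precisely an allowed move of the union.

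Given a marking, we take the marked strings out of $\sigma$ and list them. This map is injective, so it defines an isometry, which carries $\omega$ to a state $\hat\omega$ without collisions. The only terms of $H$ that are lost are the moves which change the marking. These take a vertex of column $0$ across an end of $[Y,Y_+]$. By (\ref{count}),
\begin{equation}\label{lift}
|\hat\omega(\hat H)-\omega(H)|\le c\rho(Y)+c\rho(Y_++1).
\end{equation}

Each operation below concerns a bounded set of columns. If $Y_+<\infty$, the marked strings stay in a finite box within these columns. It is then enough to list their parts in a slightly larger box, and to retain the terms of $H$ which meet the first box. The complete operation, including the return to the original system, is a local operation, to which (\ref{cost}) applies.

The case $Y_+=\infty$ follows by letting $Y_+\to\infty$ with the columns fixed. Indeed, since $I$ is finite, the probability that some $S_j$ with $j\in I$ meets column $0$ above $Y_+-3$ tends to zero. This makes the error at $Y_+$ in (\ref{lift}) vanish. It also bounds the probability of additional collisions, which are removed at vanishing cost as in Lemma \ref{back} below. All other quantities converge boundedly. We use $Y_+=\infty$ without further comment.

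Finally we fix the relation to the XX chain, whose notation is given in Appendix \ref{appxx}. Let $s_\ell,t_\ell$ be the bits of the link of a string from column $\ell-1$ to column $\ell$. A string is determined by its bits and by its height in one distant column.
\begin{itemize}
\item For a bi-infinite string, the moves are the hopping terms of the two commuting XX chains $(s_\ell)$ and $(t_\ell)$. By \emph{the chain of the string} we mean $(s_\ell)$.
\item For an infinite string with its left end in column $0$, we put $s_\ell$ at the site $\ell$ and $t_\ell$ at the site $1-\ell$, for $\ell\ge1$. All moves are then the hopping terms of one XX chain on $\bbZ$, which we call \emph{the chain of the string}. The move at the end is the hop across the bond $(0,1)$.
\end{itemize}

\subsection{Erasing a string}

To \emph{erase} a listed string $S$ between two columns means to measure its links there, to remove them, and to transfer the rest of $S$ to the background. If $n$ links are removed, let $X_S=K^s+K^t+2\mu n$, where $K^s,K^t$ are the open XX Hamiltonians of their bits. By (\ref{xx}), $X_S\ge0$. Let $U_S$ be the repulsion involving the removed vertices.

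\begin{lem}\label{erlem}
Suppose that $S$ has no collisions outside the columns strictly between the two given ones. Then erasing $S$ changes the expectation of $\hat H$ by at most the expectation of $c-X_S-U_S$. If the whole of $S$ is removed, the change is at most the expectation of $-2-U_S$.
\end{lem}

\begin{proof}
The terms $X_S$ and $U_S$ disappear. So do the moves and any end energies at the two extreme vertices of the removed part. At most two new ends appear, with their energies and moves. All these boundary terms have total norm at most $c$. Every other move leaves the result of the measurement unchanged, so its expectation is not affected. If the whole of $S$ is removed, its own energy is at least $X_S-2+4\ge2$.
\end{proof}

\begin{proof}[Proof of {\it 1.} of Lemma \ref{tools}]
Erase all marked strings between the columns $-L$ and $L$. Nothing remains on the list, so the result is a state of the original system. Now (\ref{cost}), (\ref{lift}) and Lemma \ref{erlem} give (\ref{erase}). The last claim follows as $L\to\infty$.
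\end{proof}

If we mark a single infinite string $S$ and keep the term $X_S$, the same argument gives $\hat\omega(X_S)\le c$, uniformly in $L$ and $Y$. Conditionally on the existence of $S$, its chain therefore has \emph{finite excess energy}:
\begin{equation}\label{excess}
\sup_{\Lambda}\big(\langle K_\Lambda\rangle+\mu|\Lambda|\big)<\infty ,
\end{equation}
where $\Lambda$ runs through an increasing sequence of intervals exhausting $\bbZ$. For a string with an end, we have used that the bond $(0,1)$ contributes at most $1$.

\subsection{Putting the strings back}

\begin{lem}\label{back}
Let $Y_+=\infty$. Let $\hat\omega'$ be obtained from $\hat\omega$ by an operation on the listed strings in a bounded set of columns, which may include erasures. Suppose that at most $k$ listed strings remain, and that they all meet a fixed column $x_*$. Suppose that in $\hat\omega'$ collisions occur only in a given set of $w\ge1$ columns, and with total probability $q$. Then
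\[
\hat\omega'(\hat H)-\hat\omega(\hat H)\ge-c\rho(Y)-ckw\sqrt q .
\]
\end{lem}

\begin{proof}
Measure whether there is a collision. In any extended configuration, at most $ckw$ moves change the answer. Their sum has norm at most $ckw$, and it is off-diagonal with respect to an event of probability $q$. So the measurement costs at most $ckw\sqrt q$.

If there is a collision, erase all listed strings on an interval of columns which contains the operation in its interior. By Lemma \ref{erlem}, this costs at most $ckq$.

If there is none, form the union of the list and the background. To make this map injective, we record the rank of each listed string among the vertices of column $x_*$, counted upward from a height $Y'$ far below all marked strings. The union and the record determine the extended configuration. The record is changed only by moves which take a background vertex of column $x_*$ across $Y'$, and the distribution of the background near that point is still given by $\bbP$. By (\ref{count}) and Lemma \ref{dilute} for column $x_*$, we can choose $Y'$ so that the cost is arbitrarily small.

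Altogether we have described a local operation on the original system. The claim follows from (\ref{cost}) and (\ref{lift}).
\end{proof}

The next observation will show that collisions are rare. Suppose that the Kraus operators of an operation change the heights of the listed strings in certain columns by at most $u$. For a pair of strings at distance $\Delta$ in such a column, the probability of $\Delta\le b$ after the operation is at most that of $\Delta\le b+2u$ before it. Hence, after the operation, both the expected repulsion of the listed strings in these columns and the probability of a collision there are at most
\begin{equation}\label{zone}
c_u\,\bbE\big[\text{the part of $\Um$ in these columns}\big].
\end{equation}
Since $\bbE\,\Um<\infty$, this tends to zero when the columns recede to infinity with $u$ fixed.

\subsection{Retracting an end}

\begin{proof}[Proof of {\it 2.} of Lemma \ref{tools}]
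The marked strings are infinite and have their left ends in column $0$. Let $k=|I|$. Apply the operation of Lemma \ref{shorten}, with parameters $L$ and $M$, to the chain of each of them, keeping the heights in the columns $x\ge L+M$ fixed. Each string now has its left end in column $L$.

For each string, $2\mu N$ decreases by $2\mu L$, the expectation of $-\caM$ increases by at most $2\mu L+c/M$, and $N_{\rm end}$ is unchanged. The repulsion $\Um_L$ disappears. In the columns $L\le x\le L+M$, the heights change by at most $2M$. By (\ref{zone}), the new repulsion and the probability of a collision in these columns tend to zero as $L\to\infty$ with $M$ fixed. Lemma \ref{back} therefore gives
\[
\bbE\,\Um=\lim_{L\to\infty}\bbE\,\Um_L\le c\rho(Y)+ck/M .
\]
Now let $M\to\infty$.
\end{proof}

\subsection{Raising a string}

To raise a long stretch of a string by one unit, we create a fermion at its left and annihilate one at its right. Close to the Fermi level, this costs almost no energy.

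\begin{proof}[Proof of {\it 3.} of Lemma \ref{tools}]
Mark $S_1,\dots,S_k$ with $k=j'$, and let $u\ge1$ be an upper bound for the $u_i$. Fix $\delta>0$. Since $0$ is an interior point of the spectrum of $h$, there are finitely supported unit vectors $f,f'\in\ell^2(\bbZ)$ with
\[
\|hf\|,\ \|P_-f\|,\ \|hf'\|,\ \|P_+f'\|\le\delta .
\]
Let $f_1,\dots,f_u$ be translates of $f$ with disjoint supports, on the links between the columns $-L-M$ and $-L$. Let $f'_1,\dots,f'_u$ be such translates of $f'$ between the columns $L$ and $L+M$. Here $M$ depends on $\delta$ and $u$, but not on $L$. With $a_{(i)}$ denoting the fermions of the chain of $S_i$, set
\[
T=\prod_i\prod_{r=1}^{u_i}a_{(i)}^*(f_r)\,a_{(i)}(f'_r),\qquad Z=T^*T .
\]
The index $i$ runs over the existing strings that the first rule does not remove. The operator $Z$ is the projection onto the subspace where these modes $f_r$ are empty and these modes $f'_r$ are occupied.

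The operator $T$ raises $S_i$ by exactly $u_i$ in the columns $|x|\le L$, whereas $Z$ does not change the heights there. Both change the heights by at most $u$ for $L\le|x|\le L+M$, and not at all further out. By (\ref{excess}) and Lemma \ref{weak}, applied to translations,
\begin{equation}\label{success}
\limsup_{L\to\infty}\hat\omega(1-Z)\le2ku\delta^2 .
\end{equation}

We perform three operations on $\hat\omega$.

First, we measure the event $G_L=\{y_{j'}(x)-y_j(x)>b\text{ for all }|x|\le L\}$. A move can change the outcome only if it is one of the at most four moves of $S_j$ and $S_{j'}$ in a column with $y_{j'}(x)-y_j(x)\le b+1$. By (\ref{count}), the cost is at most the last term of (\ref{shift}).

Second, we erase between the columns $-L$ and $L$ the strings which are to be removed, according to the first rule on $G_L$ and the second rule on $G_L^c$. Apart from the change in the repulsion, this costs at most $c$ per string. As $G_L$ decreases to $G$, the cost is at most $c\,\bbE D+o(1)$ as $L\to\infty$.

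Third, on $G_L$ we apply the operation with Kraus operators $T$ and $1-Z$. Since $[K,a^*(f)]=a^*(hf)$, the commutators of $T$ and $Z$ with the sum of the moves have norm at most $cku\delta$. So the contribution of the moves changes by at most $cku\delta$.

It remains to follow the repulsion. In the columns $|x|<L$ it commutes with $Z$. On the range of $Z$, it changes exactly as the rules prescribe. The error caused by the branch $1-Z$ is, for any $R>0$, at most
\[
e^{\kappa u}\,\hat\omega\big((1-Z)\Um_L\big)\le e^{\kappa u}\Big(R\,\hat\omega(1-Z)+\bbE\big[\Um1_{\{\Um>R\}}\big]\Big).
\]
By dominated convergence, the expected decrease prescribed by the rules in these columns tends to $\bbE[U(\sigma)-U(\sigma')]$ as $L\to\infty$. By assumption, no collision occurs in these columns. In the $2M+2$ columns $L\le|x|\le L+M$, the repulsion and the probability of a collision tend to zero, by (\ref{zone}).

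We apply Lemma \ref{back} and let $L\to\infty$, then $\delta\to0$ using (\ref{success}), and finally $R\to\infty$. This gives (\ref{shift}).
\end{proof}

\subsection{A string that is alone}

\begin{proof}[Proof of {\it 4.} of Lemma \ref{tools}]
We treat both cases together. Suppose that $\bbP(E)>0$. Borel functions of the configuration act on the GNS space of $\omega$, whose cyclic vector we call $\Omega$. Let $\psi$ be the normalized vector $1_E\Omega$, and let $y$ be the height in column $0$ of the string in question. Since the string is alone, none of its moves is blocked. The operators $a_l^*a_m$ of its chain act on the subspace of such configurations. They are strong limits, as $R\to\infty$, of the operators $a_l^*a_m1_{\{|y|\le R\}}$, and each of the latter is given there by a local observable.

Let $\Gamma$ be the one-particle density matrix of the chain in $\psi$. We apply stationarity of $\omega$ to these local observables. The repulsion does not contribute, because the string is alone. The commutator of $H$ with the cutoff $1_{\{|y|\le R\}}$ has norm at most $c$ and is supported on $|y|\ge R-2$, so its contribution vanishes as $R\to\infty$. We obtain $\langle\psi,[K,a_l^*a_m]\psi\rangle=0$ for all $l,m$. In other words, $\Gamma$ commutes with $h$.

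The bound leading to (\ref{excess}) is uniform in $Y$. Letting $Y\to-\infty$, we see that (\ref{excess}) holds for $\psi$. Lemma \ref{weak}, applied to the unitaries $e^{ith}$, now shows that $\Gamma$ vanishes on $\Ran P_+$ and that $1-\Gamma$ vanishes on $\Ran P_-$. Hence $\Gamma=P_-$. A gauge invariant state whose one-particle density matrix is a projection is the corresponding Fock state. So, on observables which conserve the particle number, the chain is in the Fermi sea.

We show that this is incompatible with the existence of the random variable $y$. For a finitely supported real function $\phi$ with $\phi(0)=1$, set
\[
J_\phi=i\sum_l\phi(l)\,(a_l^*a_{l+1}-a_{l+1}^*a_l),\qquad F_R=\max\{-R,\min\{y,R\}\}.
\]
The hop $a_0^*a_1$ raises $y$ by $\eta$, where $\eta=1$ for a bi-infinite string and $\eta=2$ for a string with a left end. The hops across the other bonds do not change $y$. So $[F_R,J_\phi]$ does not depend on $\phi$. Its expectation in $\psi$ is bounded by $2R\|J_\phi\psi\|$, which can be made arbitrarily small by Lemma \ref{current}. Hence
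\[
\langle\psi,[F_R,J_\phi]\psi\rangle=0\qquad\text{for every }R.
\]
As $R\to\infty$, the commutator converges strongly to $i\eta(a_0^*a_1+a_1^*a_0)$. In the Fermi sea, this operator has expectation $i\eta\mu\neq0$. This contradiction proves that $\bbP(E)=0$.
\end{proof}

\appendix
\section{Properties of the XX chain}\label{appxx}

By the Jordan--Wigner transformation \cite{LSM}, the operator which exchanges unequal neighbouring bits, taken with a minus sign, is
\[
K=-\sum_l(a_l^*a_{l+1}+a_{l+1}^*a_l),
\]
where the $a_l$ are fermionic annihilation operators. We write $K_\Lambda$ for the open chain on an interval $\Lambda$. Even fermionic operators on an interval act only on the bits in that interval.

The one-particle operator $h$ on $\ell^2(\bbZ)$ has symbol $-2\cos k$ and absolutely continuous spectrum. Write $h=h_+-h_-$ for its positive and negative parts, and $P_\pm$ for their support projections. The one-particle density matrix $0\le\Gamma\le1$ of a state is defined by $\langle f,\Gamma f\rangle=\langle a^*(f)a(f)\rangle$. The \emph{Fermi sea}, or XX ground state, is the Fock state with $\Gamma=P_-$. In it, $\langle a_l^*a_{l+1}\rangle=1/\pi=\mu/2$.

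The diagonal entries of $h_-$ are equal to $\mu$. Hence, in any state,
\begin{equation}\label{xx}
\langle K_\Lambda\rangle+\mu|\Lambda|=\Tr(h_+1_\Lambda\Gamma1_\Lambda)+\Tr(h_-1_\Lambda(1-\Gamma)1_\Lambda)\ge0 .
\end{equation}
Since $K_\Lambda$ is unitarily equivalent to $-K_\Lambda$, we also get $\|K_\Lambda\|\le\mu|\Lambda|$.

\begin{lem}\label{weak}
Suppose that a state satisfies (\ref{excess}). Let $V_n$ be unitaries which commute with $h$ and converge weakly to $0$. Then $\langle V_nf,\Gamma V_nf\rangle\to0$ for $f\in\Ran P_+$, and $\langle V_nf,(1-\Gamma)V_nf\rangle\to0$ for $f\in\Ran P_-$.
\end{lem}

\begin{proof}
By (\ref{xx}) and Fatou's lemma, $h_+^{1/2}\Gamma h_+^{1/2}$ is of trace class, and hence compact. This gives the first claim for $f\in\Ran h_+^{1/2}$, which is dense in $\Ran P_+$. The second claim is proved in the same way.
\end{proof}

Let $\Lambda_L=\{1-L,\dots,L\}$. The \emph{shortened chain} is $\bbZ\setminus\Lambda_L$, in which $-L$ and $L+1$ are neighbours. Let $K'$ be its XX Hamiltonian. The next lemma is based on the IMS localization formula from the theory of Schr\"odinger operators.

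\begin{lem}\label{shorten}
For $L\ge1$ and $M\ge10$, there is a quantum operation from the bits in $\Lambda_{L+M}$ to the bits in $\Lambda_{L+M}\setminus\Lambda_L$ such that, for every state,
\[
\langle K'\rangle_{\rm after}-\langle K\rangle_{\rm before}\le2\mu L+c/M .
\]
\end{lem}

\begin{proof}
Choose angles $\theta_l$ which vanish on $\Lambda_{L+1}$, equal $\pi/2$ outside $\Lambda_{L+M-1}$, and change by at most $c/M$ per site. Set $\chi=\cos\theta$ and $\bar\chi=\sin\theta$. Adjoin fermions $b_l$, $l\in\Lambda_{L+M}\setminus\Lambda_L$, in the restriction of the Fermi sea of the shortened chain. Rotate each pair $(a_l,b_l)$, and keep the mode $\bar\chi_la_l+\chi_lb_l$ as the new fermion at $l$. Discard the complementary modes, as well as the $a_l$ with $l\in\Lambda_L$.

The state of the $b_l$ is even, so the cross terms have zero expectation. With a prime denoting the sum over the bonds of the shortened chain, we get
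\begin{align*}
\langle K'\rangle_{\rm after}
&=\Tr(\bar\chi h\bar\chi\,\Gamma)-\mu\sideset{}{'}\sum_{(l,l')}\chi_l\chi_{l'}\\
&=\Tr(\bar\chi h\bar\chi\,\Gamma)-\mu\Big(\sum_{l\in\bbZ}\chi_l^2-2L\Big)+O(1/M).
\end{align*}
On the other hand, $\chi_l\chi_{l+1}+\bar\chi_l\bar\chi_{l+1}=\cos(\theta_{l+1}-\theta_l)$ differs from $1$ on $O(M)$ bonds only, and there by $O(M^{-2})$. Therefore
\[
\langle K\rangle_{\rm before}=\Tr(\bar\chi h\bar\chi\,\Gamma)+\Tr(\chi h\chi\,\Gamma)+O(1/M).
\]
The bonds outside $\Lambda_{L+M}$ cancel in the difference. Since
\[
\Tr(\chi h\chi\,\Gamma)\ge-\Tr(\chi h_-\chi)=-\mu\sum_l\chi_l^2,
\]
the estimate follows.

It remains to make the operation local in terms of the bits. Decompose the state of the $b_l$ into vectors of definite particle number, and discard modes by measuring their occupation numbers. Then each Kraus operator is either even or odd. Choose a unit vector $f$ supported in $\{L+2,\dots,L+M-1\}$ with $\|hf\|\le c/M$; one may take $f_l$ to be $i^l$ times a slowly varying function. We follow each odd Kraus operator by the unitary $a(f)+a^*(f)$ of the shortened chain. This changes the energy by at most $2\|hf\|$. All Kraus operators are now even, so they act only on the bits in $\Lambda_{L+M}$.
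\end{proof}

\begin{lem}\label{current}
In the Fermi sea, $\inf_\phi\langle J_\phi^2\rangle=0$, where $\phi$ runs over the finitely supported real functions with $\phi(0)=1$.
\end{lem}

\begin{proof}
Let $j_\phi$ be the one-particle operator of $J_\phi$. We have $\langle J_\phi\rangle=0$, because $P_-$ is real and symmetric. By Wick's rule, $\langle J_\phi^2\rangle$ is the squared Hilbert--Schmidt norm of $P_+j_\phi P_-$. In momentum space, the kernel of $j_\phi$ is bounded by $c|\hat\phi(k-k')|$. The set of momenta $k'$ in the Fermi sea for which $k'+q$ lies outside it has measure at most $|q|$. Hence
\[
\langle J_\phi^2\rangle\le c\int_{-\pi}^{\pi}|q|\,|\hat\phi(q)|^2\,dq .
\]
Take $\hat\phi(q)=\pi/(|q|\log(1/\delta))$ for $\delta\le|q|\le1$, and $\hat\phi(q)=0$ otherwise. Then $\phi$ is real, $\phi(0)=1$, and the integral is $O(1/\log(1/\delta))$. Approximating $\phi$ in $\ell^2(\bbZ)$ by its truncations and letting $\delta\to0$ proves the lemma.
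\end{proof}

\end{document}
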